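\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Forb}{Forb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Multicolour containers from pivotal vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry, O'Connell and Uzzell proved container theorems for $k$-colourings of complete graphs and of much more general host structures. Their proofs combine a container theorem of Saxton and Thomason with a random sparsification.

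We give a short proof of both results from first principles. The fingerprint of an independent set is chosen to maximise a single function, built from the expected number of vertices that must be deleted from a random set to make it independent. The container consists of the vertices that seldom affect this number, and the Cauchy--Schwarz inequality shows that it spans few edges. No algorithm, induction or concentration inequality is needed.
\end{abstract}

\section{Introduction}

\subsection{Notation and basic definitions}

For $n\in\N$ we put $[n]=\{1,\ldots,n\}$, and $K_n$ is the complete graph on $[n]$. The number of colours $k\geq 2$ is fixed throughout. We abbreviate $A\cup\{x\}$ to $A+x$ and $A\setminus\{x\}$ to $A-x$.

For $r\geq 1$, an \emph{$r$-graph} $H$ on a finite set $V$ is a finite family of $r$-element subsets of $V$, called \emph{edges}. Repeated edges are allowed and are always counted with multiplicity. We write $e(H)$ for the number of edges, $e(H[C])$ for the number of edges contained in $C\subseteq V$, and $d(x)$ for the number of edges containing the vertex $x$. A set of vertices is \emph{independent} if it contains no edge.

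\subsection{Background: multicolour containers}

Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST15} discovered that the independent sets of a well-distributed hypergraph can be covered by a small number of \emph{containers}, each spanning few edges. Each container is determined by a small set of vertices, its \emph{fingerprint}.

Falgas-Ravry, O'Connell and Uzzell~\cite{FOU} developed a version of this theory for $k$-colourings, in which a container gives a list of permitted colours to each edge of $K_n$. Their main theorem~\cite[Theorem~2.6]{FOU} provides such containers for the colourings avoiding a given family of colourings of $K_N$, and~\cite[Theorem~3.18]{FOU} is its counterpart for general host structures. From these they obtained counting, stability and transference results. Closely related results were found independently by Terry~\cite{Terry}.

The proofs in~\cite{FOU} quote the container theorem for linear hypergraphs from~\cite{ST16}. As the relevant hypergraph is not linear, it is first sparsified at random. Chernoff bounds and a union bound over all vertex sets then show that containers for the sparsified hypergraph also serve for the original one.

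\subsection{Background: short proofs of container theorems}

One may instead start from a general container theorem, and several short proofs of these are known. Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{BDTT} gave a non-algorithmic proof of about four pages. Nenadov and Pham~\cite{NP} run a greedy algorithm inside an induction on the uniformity, and then iterate the resulting lemma until the containers span few edges.

Campos and Samotij~\cite{CS} gave two further proofs, both algorithmic. The one nearest to ours is that of their Theorem~B, where the fingerprint is selected using occupancy probabilities in a hard-core model. An inequality for decreasing families shows that a random subset of the container is not too unlikely to be independent, and Janson's inequality converts this into a bound on the number of edges. Campos and Cheng~\cite{CC} have recently built on~\cite{CS} to obtain logarithmic dependence on the uniformity.

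\subsection{Contributions of this paper}

We prove both container theorems of~\cite{FOU} at full strength, using no outside result other than the Cauchy--Schwarz inequality. They follow from one lemma about arbitrary $r$-graphs (Lemma~\ref{lemma: containers}), whose proof takes about half a page. Each theorem requires a single application of the lemma and a count of overlapping pairs of edges.

We owe to Campos and Samotij~\cite[Theorem~B]{CS} the idea of judging a fingerprint by its effect on a $p$-random set, and our bound on the size of the fingerprint has the same form as theirs. The point which is new, to our knowledge, is the quantity being measured. In place of the probability that the random set is independent, we use the \emph{expected number of deletions} needed to make it independent. The random set is then never conditioned on anything. Moreover, every edge inside it contains a vertex that is pivotal for the number of deletions, and this bounds the number of edges in the container directly. Thus the algorithm, the hard-core model, the inequality for decreasing families and Janson's inequality can all be dispensed with.

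The other ingredients have precedents. Fingerprints were chosen without an algorithm in~\cite{BDTT}. Second moments of degrees into a random set are central to Nenadov's work~\cite{Nen21,Nen26}. Pivotal vertices are familiar from the Margulis--Russo formula; see~\cite{CSC} for a recent appearance in connection with containers. The encoding of colourings as independent sets is the one used in~\cite{FOU}, and is due to Saxton and Thomason~\cite{ST15} and to Balogh and Wagner~\cite{BW}.

For complete graphs our bound on the number of containers is better than that of~\cite{FOU}. We claim no novelty for this: the exponent is the one given for cliques by~\cite{BMS,ST15}, and the possibility of such an improvement is pointed out in~\cite{FOU}.

\subsection{Structure of the paper}

Section~\ref{section: containers} treats complete graphs. The definitions are in Section~\ref{subsection: definitions}, the whole proof of the main theorem is in Section~\ref{subsection: families}, and the counting theorem is deduced in Section~\ref{subsection: speed}. Section~\ref{section: other} covers general host structures. In Section~\ref{section: concluding} we observe that the same lemma gives the usual hypergraph container theorem.

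\section{Multicolour containers}\label{section: containers}

\subsection{Key definitions: templates and bad pairs}\label{subsection: definitions}

We follow the terminology of~\cite{FOU}. A \emph{colouring} of $K_n$ is a map $c\colon E(K_n)\to[k]$. Let $\binom{K_n}{K_N}$ be the set of increasing maps $\phi\colon[N]\to[n]$. Each such $\phi$ pulls $c$ back to the colouring $c_{|\phi}$ of $K_N$ given by $c_{|\phi}(uv)=c(\phi(u)\phi(v))$. If $\FF$ is a family of colourings of $K_N$, then $\Forb(\FF)_n$ is the set of colourings $c$ of $K_n$ such that $c_{|\phi}\notin\FF$ for all $\phi\in\binom{K_n}{K_N}$.

\begin{definition}[Templates]
A \emph{template} $t$ for $K_n$ assigns a nonempty \emph{palette} $t(uv)\subseteq[k]$ to every edge $uv$. Its \emph{realisations} are the colourings $c$ with $c(uv)\in t(uv)$ for all $uv$, and the set of these is denoted by $\langle t\rangle$. We define $t_{|\phi}$ as for colourings. For templates on the same graph, $t\leq t'$ means that $t(uv)\subseteq t'(uv)$ for all $uv$.
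\end{definition}

Since palettes are nonempty, every realisation of $t_{|\phi}$ is equal to $c_{|\phi}$ for some $c\in\langle t\rangle$.

\begin{definition}[Container families, bad pairs]
A set $\TT$ of templates is a \emph{container family} for a set $\mathcal{A}$ of colourings if every template $t$ with $\langle t\rangle\subseteq\mathcal{A}$ satisfies $t\leq t'$ for some $t'\in\TT$. Given $\FF$, a \emph{bad pair} for a template $t$ is a pair $(\phi,c)\in\binom{K_n}{K_N}\times\FF$ with $c\in\langle t_{|\phi}\rangle$.
\end{definition}

A colouring is a template with singleton palettes, so each member of $\mathcal{A}$ realises some template of a container family for $\mathcal{A}$.

\subsection{Container families}\label{subsection: families}

\begin{theorem}\label{theorem: main}
Let $N\geq3$ and $\varepsilon>0$. There is a constant $C_0=C_0(\varepsilon,k,N)$ such that, for every family $\FF$ of colourings of $K_N$ and every $n\geq 2^N$, there is a set $\TT_n$ of templates for $K_n$ with the following properties:
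\begin{enumerate}[(i)]
\item $\TT_n$ is a container family for $\Forb(\FF)_n$;
\item every $t\in\TT_n$ has at most $\varepsilon\binom{n}{N}$ bad pairs;
\item $|\TT_n|\leq k^{C_0n^{2-2/(N+1)}\log n}$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{FOU} asserts (i) and (ii) together with the bound
\[
\log_k|\TT_n|\leq C_0\,n^{-1/(2\binom N2-1)}\binom n2 .
\]
This follows from (iii), after a change of constant, because $2/(N+1)>1/(N^2-N-1)$ for $N\geq3$. In the remaining case $N=2$, the family $\FF$ is a set of forbidden colours. One then takes the single template with all palettes equal to $[k]\setminus\FF$, or no template if every colour is forbidden.

Our only tool is the following lemma.

\begin{lemma}\label{lemma: containers}
Let $H$ be an $r$-graph on $V$, let $0<p\leq1/2$ and let $\delta>0$. For $x\in V$ put
\[
w(x)=\sum_{e,f\ni x}p^{1-|e\cap f|},
\]
where the sum is over ordered pairs of edges containing $x$, including those with $e=f$. One can assign to each independent set $S$ a set $C(S)\subseteq V$ so that:
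\begin{enumerate}[(a)]
\item every independent set $I$ has a subset $S$ with $|S|\leq 2p|V|/\delta$ and $I\subseteq C(S)$;
\item $e\bigl(H[C(S)]\bigr)\leq\sum_{x\in V}\sqrt{\delta\,w(x)}$ for every independent set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an independent set $S$ and any $A\subseteq V$, let
\[
\tau_S(A)=\min\bigl\{|X| \,:\, X\subseteq V \text{ and } S\cup(A\setminus X)\text{ is independent}\bigr\}.
\]
Then $0\leq\tau_S(A)\leq|A|$, and $\tau_S(A)$ is nondecreasing in $A$. Let $R\subseteq V$ contain each vertex independently with probability $p$. Given $S$, say that $x$ is \emph{pivotal} if $\tau_S(R+x)>\tau_S(R-x)$, and denote this event by $B_x$. It depends only on $R-x$. Define
\[
C(S)=\{x\in V \,:\, \Prob(B_x)\leq\delta\}.
\]

(a) Choose $S\subseteq I$ to maximise $\E\,\tau_S(R)-\frac{\delta}{2}|S|$. Comparison with the empty set gives $\frac{\delta}{2}|S|\leq\E\,\tau_S(R)\leq p|V|$. Now let $x\in I$. Any set $X$ admissible for $\tau_{S+x}(R)$ is admissible for $\tau_S(R+x)$, so $\tau_{S+x}(R)\geq\tau_S(R+x)$. Comparison with $S+x$ therefore gives
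\[
\frac{\delta}{2}\geq\E\bigl[\tau_S(R+x)-\tau_S(R)\bigr]\geq\Prob(x\notin R\text{ and }B_x)=(1-p)\,\Prob(B_x).
\]
As $p\leq 1/2$, we have $x\in C(S)$.

(b) Let $X$ attain the minimum defining $\tau_S(R)$. Every $x\in X$ is pivotal, since the set $X-x$ shows that $\tau_S(R-x)<\tau_S(R)$. As $R\setminus X$ is independent, it follows that \emph{every edge contained in $R$ has a pivotal vertex}. Hence, for each edge $e$,
\[
p^r=\Prob(e\subseteq R)\leq\sum_{x\in e}\Prob(e\subseteq R\text{ and }B_x)=p\sum_{x\in e}\Prob(e-x\subseteq R\text{ and }B_x).
\]
Let $D_x$ be the number of edges $e\ni x$ with $e-x\subseteq R$. Summing over the edges inside $C(S)$ and applying the Cauchy--Schwarz inequality, we get
\[
p^{r-1}e\bigl(H[C(S)]\bigr)\leq\sum_{x\in C(S)}\E\bigl[\mathbf{1}_{B_x}D_x\bigr]\leq\sum_{x\in C(S)}\sqrt{\delta\,\E[D_x^2]}.
\]
Finally, $\E[D_x^2]=\sum_{e,f\ni x}p^{|e\cup f|-1}=p^{2r-2}w(x)$, which gives (b).
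\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Put $r=\binom N2$, so that $|\FF|\leq k^r$. Let $H$ be the $r$-graph on $V=E(K_n)\times[k]$ with one edge
\[
\bigl\{\bigl(\phi(u)\phi(v),\,c(uv)\bigr) \,:\, uv\in E(K_N)\bigr\}
\]
for each $(\phi,c)\in\binom{K_n}{K_N}\times\FF$. Identify a template $t$ with the set $\{(uv,i): i\in t(uv)\}\subseteq V$. The bad pairs for $t$ then correspond to the edges of $H$ inside $t$. In particular, $t$ is independent whenever $\langle t\rangle\subseteq\Forb(\FF)_n$.

Apply Lemma~\ref{lemma: containers} with
\[
p=n^{-2/(N+1)}\leq\frac12\qquad\text{and}\qquad\sqrt{\delta}=\frac{\varepsilon}{(2N)^Nk^{r+1}}.
\]
Let $\TT_n$ consist of those sets $C(S)$ with $|S|\leq2p|V|/\delta$ which are templates. A subset of $V$ containing a template is itself a template, so (a) gives (i). Also $|\TT_n|\leq(|V|+1)^{2p|V|/\delta}$, which gives (iii).

For (ii), we bound $w(x)$ for a vertex $x=(uv,i)$. Two edges $e,f\ni x$ are specified by two members of $\FF$ and two $N$-sets $A,A'\subseteq[n]$ containing $u$ and $v$, namely the images of the corresponding maps $\phi$. There are at most $n^{N-2}$ choices for $A$, then at most $2^N$ choices for $A\cap A'$, and then at most $n^{N-j}$ choices for $A'$, where $j=|A\cap A'|\geq 2$. Since
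\[
|e\cap f|-1\leq\binom j2-1=\frac{(j-2)(j+1)}{2}\leq\frac{(j-2)(N+1)}{2},
\]
we have $p^{1-|e\cap f|}\leq n^{j-2}$. Thus $w(x)\leq2^Nk^{2r}n^{2N-4}$. By (b), the number of bad pairs for any $t\in\TT_n$ is at most
\[
kn^2\cdot\sqrt{\delta}\cdot2^Nk^rn^{N-2}=\varepsilon\Bigl(\frac nN\Bigr)^N\leq\varepsilon\binom nN.\qedhere
\]
\end{proof}

\subsection{Extremal entropy and speed}\label{subsection: speed}

For completeness we recover the counting theorem~\cite[Corollary~2.15]{FOU}. We use the same averaging as in~\cite{FOU}, but apply it directly to the containers, so that no separate supersaturation or approximation step is required.

Let $\PP=(\PP_n)_{n\in\N}$, where $\PP_n$ is a nonempty set of colourings of $K_n$. Call $\PP$ \emph{order-hereditary} if $c_{|\phi}\in\PP_N$ whenever $c\in\PP_n$ and $\phi\in\binom{K_n}{K_N}$. The \emph{entropy} of a template is $\Ent(t)=\sum_{uv}\log_k|t(uv)|$, so that $|\langle t\rangle|=k^{\Ent(t)}$. Let $\ex(n,\PP)$ be the largest entropy of a template $t$ with $\langle t\rangle\subseteq\PP_n$.

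\begin{corollary}[Counting]
If $\PP$ is order-hereditary, then $\pi(\PP)=\lim_{n\to\infty}\ex(n,\PP)/\binom n2$ exists, and
\[
k^{\pi(\PP)\binom n2}\leq|\PP_n|\leq k^{(\pi(\PP)+o(1))\binom n2}.
\]
\end{corollary}

\begin{proof}
Write $a_n=\ex(n,\PP)/\binom n2$. Let $2\leq N\leq n$ and let $\phi$ be uniformly random in $\binom{K_n}{K_N}$. Every edge of $K_n$ is equally likely to lie in the image of $\phi$, so any template $t$ for $K_n$ satisfies
\begin{equation}\label{equation: averaging}
\frac{\Ent(t)}{\binom n2}=\E\,\frac{\Ent(t_{|\phi})}{\binom N2}.
\end{equation}
Taking $t$ extremal for $\PP_n$ shows that $a_n\leq a_N$. So $a_n$ is nonincreasing with a limit $\pi(\PP)$, and the lower bound follows.

Given $\varepsilon>0$, fix $N\geq3$ with $a_N\leq\pi(\PP)+\varepsilon$. Let $\FF$ consist of the colourings of $K_N$ outside $\PP_N$, so that $\PP_n\subseteq\Forb(\FF)_n$, and take $\TT_n$ from Theorem~\ref{theorem: main}. If $t\in\TT_n$, then by (ii) we have $\langle t_{|\phi}\rangle\subseteq\PP_N$ with probability at least $1-\varepsilon$. As $\Ent(t_{|\phi})\leq\binom N2$ always holds, \eqref{equation: averaging} gives $\Ent(t)\leq(a_N+\varepsilon)\binom n2$. By (i) and (iii),
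\[
|\PP_n|\leq\sum_{t\in\TT_n}k^{\Ent(t)}\leq k^{(\pi(\PP)+2\varepsilon+o(1))\binom n2}.\qedhere
\]
\end{proof}

\section{Containers for general host structures}\label{section: other}

The general setting of~\cite{FOU} includes vertex- and edge-colourings of many sequences of graphs and hypergraphs, hypercubes among them.

\begin{definition}[Good ssee]
A \emph{set-sequence equipped with embeddings}, or \emph{ssee}, is a sequence $(V_n)_{n\in\N}$ of nonempty finite sets, together with a set $\binom{V_n}{V_N}$ of injections $V_N\to V_n$ for all $N\leq n$. Write $M(N,n)=\bigl|\binom{V_n}{V_N}\bigr|$. Let $I(N,n)$ count the ordered pairs of these injections whose images have more than one but fewer than $|V_N|$ common points.

The ssee is \emph{good} if $|V_n|\to\infty$ and, for each fixed $N$ with $|V_N|>1$,
\begin{equation}\label{equation: good}
|V_n|=o\bigl(M(N,n)\bigr)\qquad\text{and}\qquad|V_n|\,I(N,n)=o\bigl(M(N,n)^2\bigr)\qquad\text{as }n\to\infty.
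\end{equation}
\end{definition}

Colourings, templates, $\Forb(\FF)_n$, container families and bad pairs are defined as in Section~\ref{subsection: definitions}, with $V_n$ in place of $E(K_n)$ and with $c_{|\phi}=c\circ\phi$ for $\phi\in\binom{V_n}{V_N}$. The next result is~\cite[Theorem~3.18]{FOU}. There the containers are only required to cover individual colourings, whereas ours cover templates as well.

\begin{theorem}\label{theorem: ssee}
Consider a good ssee. Let $N\in\N$, let $\FF$ be a family of colourings of $V_N$ and let $\varepsilon>0$. For all sufficiently large $n$ there is a set $\TT_n$ of templates for $V_n$ with the following properties:
\begin{enumerate}[(i)]
\item $\TT_n$ is a container family for $\Forb(\FF)_n$;
\item every $t\in\TT_n$ has at most $\varepsilon M(N,n)$ bad pairs;
\item $|\TT_n|\leq k^{\varepsilon|V_n|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=|V_N|$ and $M=M(N,n)$. Let $H$ be the $r$-graph on $V=V_n\times[k]$ with one edge $\{(\phi(v),c(v)):v\in V_N\}$ for each $(\phi,c)\in\binom{V_n}{V_N}\times\FF$. Then $e(H)\leq k^rM$. As before, we regard templates as subsets of $V$, and bad pairs correspond to the edges they contain.

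Set $\sqrt{\delta}=\varepsilon/(2rk^r)$. Fix $p\in(0,1/2]$, independent of $n$, so small that $\alpha=2p/\delta$ satisfies $\alpha\leq1$ and $(3/\alpha)^{\alpha k}\leq k^{\varepsilon}$. Apply Lemma~\ref{lemma: containers}, and let $\TT_n$ consist of the sets $C(S)$ with $|S|\leq\alpha|V|$ which are templates. Again (a) gives (i). Since $V$ has at most $(3/\alpha)^{\alpha|V|}$ subsets of size at most $\alpha|V|$, we also have (iii).

For (ii), let $Q$ be the number of ordered pairs of edges $(e,f)$ with $|e\cap f|\geq2$, and let $q(x)$ be the number of these pairs with $x\in e\cap f$. If $r=1$ then $Q=0$. Otherwise, since at most $r!$ injections have any given image,
\[
Q\leq k^{2r}\bigl(I(N,n)+r!\,M\bigr),
\]
and so $|V|\,Q=o(M^2)$ by~\eqref{equation: good}. Now $w(x)\leq d(x)^2+p^{1-r}q(x)$ and $\sum_xq(x)\leq rQ$. By the Cauchy--Schwarz inequality,
\[
\sum_{x\in V}\sqrt{w(x)}\leq\sum_{x\in V}d(x)+\sum_{x\in V}\sqrt{p^{1-r}q(x)}\leq rk^rM+\sqrt{p^{1-r}\,r\,|V|\,Q}.
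\]
For large $n$ the right-hand side is at most $2rk^rM$, and then (b) gives (ii).
\end{proof}

\section{Concluding remarks}\label{section: concluding}

Lemma~\ref{lemma: containers} also contains the container theorem of~\cite{BMS,ST15} in its usual form. Let $0<p\leq1/2$, and suppose that every nonempty set $L\subseteq V$ lies in at most $Kp^{|L|-1}e(H)/|V|$ edges of the $r$-graph $H$. Grouping the pairs $(e,f)$ according to $e$ and $L=e\cap f$ gives
\[
w(x)\leq 2^{r-1}K\,d(x)\,\frac{e(H)}{|V|},\qquad\text{and hence}\qquad\sum_{x\in V}\sqrt{w(x)}\leq\sqrt{r2^{r-1}K}\;e(H).
\]
Take $\delta=\varepsilon^2/(r2^{r-1}K)$. Then every independent set $I$ has a fingerprint $S\subseteq I$ of size at most $r2^rK\varepsilon^{-2}p|V|$, whose container $C(S)\supseteq I$ spans at most $\varepsilon\,e(H)$ edges.

This bound is exponential in $r$. That is harmless for the theorems above, where $r$ is fixed, but it does not replace the results of~\cite{CC,CS} for hypergraphs of growing uniformity.

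\end{document}
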